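\documentclass[12pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\cL{{\cal L}}
\def\cE{{\cal E}}
\def\cJ{{\cal J}}
\def\cZ{{\cal Z}}
\def\cH{{\cal H}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Lifespan and low moments in hyperbolic Anderson model: Skorohod regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two questions on the wave equation with a spatial white noise potential in the Skorohod regime: how long the solution stays in $\cL^p$ when $d=3$, and how fast its $p$-th moment grows when $d=1,2$. Both are answered for every $p\ge1$ by one variational constant, defined through Schr\"odinger operators with complex potentials. For $p\ge2$ this proves the conjecture of Balan, Chen and Chen on the critical time. Their formula remains valid down to an exponent $p_*\in(1,2)$ and fails below it. In particular, even the integrable solution has a finite lifespan. The proof rests on a representation by a Stratonovich expansion in a complex noise, a moment bound for the Laplace transform of that expansion at high frequency, and a resolvent estimate for the complex noise.
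\end{abstract}

\section{Introduction}\label{intro}

In the Skorohod regime an Anderson model is solved by a Wiener chaos series. The second moment is then a sum of non-negative terms, and hypercontractivity carries upper bounds to the moments of order $p>2$. Neither fact identifies the moments of order $p<2$. For the parabolic model one can turn to positivity and the Feynman--Kac formula. The solution of the hyperbolic model changes sign, and its low moments depend on cancellation between different chaoses.

The equation considered here is
\begin{equation}\label{eq}
\left\{\begin{array}{l}
\displaystyle\frac{\partial^2u}{\partial t^2}(t,x)=\Delta u(t,x)+\dot W(x)u(t,x),\qquad (t,x)\in\R_+\times\R^d,\\[2ex]
\displaystyle u(0,x)=1,\qquad \frac{\partial u}{\partial t}(0,x)=0,
\end{array}\right.
\end{equation}
where $d=1,2,3$, $\dot W$ is white noise on $\R^d$, and the product is in the sense of Skorohod. A constant in front of the noise would only rescale time. Put $\nu=4-d$ and define $I$ by
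\begin{equation}\label{sob}
I^{-1}=\sup_{f\ne0}\frac{\|f\|_4^4}{\|f\|_{H^1}^4},\qquad \|f\|_{H^1}^2=\|f\|_2^2+\|\nabla f\|_2^2 .
\end{equation}
The supremum is attained at a positive Schwartz function $Q$ with $Q-\Delta Q=Q^3$ and $\|Q\|_4^4=I$; see \cite{Wei}.

The dimension $d=3$ is critical. Balan, Chen and Chen \cite{BCC} proved that for $p\ge2$ the chaos series converges in $\cL^p$ when $t$ is less than\footnote{In \cite{BCC}, $T_p=\sqrt2\,{\cal M}^{-1/2}/(p-1)$ with ${\cal M}=\sup_{\|g\|_2=1}\{\|g\|_4^2-\frac12\|\nabla g\|_2^2\}$. If $c$ is the best constant in $\|g\|_4^4\le c\|\nabla g\|_2^3\|g\|_2$, rescaling gives ${\cal M}=27c^2/32$ and $I^{-1}=3^{3/2}c/16$. So the two formulas agree.}
\begin{equation}\label{Tp}
T_p=\frac{I}{2(p-1)},
\end{equation}
and that it diverges in $\cL^2$ for $t>T_2$. They conjectured that its partial sums $U_N(t,x)$ satisfy
\begin{equation}\label{conj}
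\lim_{N\to\infty}\|U_N(t,x)\|_{\cL^p}=\infty
\end{equation}
for all $p\ge2$ and $t>T_p$. The case $t=T_p$ was left undecided even for $p=2$. Since $T_p\to\infty$ as $p\to1$, it is also natural to ask whether an integrable solution exists for all time.

The answers involve complex potentials. Let $V\in L^2(\R^d;\mathbb C)$. We call $\theta$ a \emph{rate} of $V$ if $\re\theta>0$ and $\theta^2$ is an eigenvalue of $\Delta+V$ in $L^2$. For $1\le p<\infty$ set
\begin{equation}\label{J}
\cE_p(V)=\frac{\|\re V\|_2^2}{2(p-1)}+\frac{\|\im V\|_2^2}{2},\qquad
\cJ_p=\inf\Big\{\frac{\cE_p(V)}{(\re\theta)^{\nu}};\ \theta\hbox{ is a rate of }V\Big\}.
\end{equation}
For $p=1$ the first term of $\cE_p$ is $0$ if $\re V=0$ and $+\infty$ otherwise. An $\cL^p$-solution is defined by duality in Definition \ref{def}. It is unique, and for $p\ge2$ it is the sum of the chaos series.

\begin{theorem}\label{th-1} Let $d=3$ and $1\le p<\infty$.
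\begin{enumerate}
\item[(1)] Equation \eqref{eq} has an $\cL^p$-solution on $[0,t]$ if $t<\cJ_p$, and has none if $t>\cJ_p$.
\item[(2)] Suppose $p>1$ and $\cJ_p=T_p$, which is the case for all $p\ge2$. Then there is no $\cL^p$-solution on $[0,T_p]$, and \eqref{conj} holds for every $t\ge T_p$.
\end{enumerate}
\end{theorem}

For $d=1,2$ the solution is global, and the same variation gives its growth.

\begin{theorem}\label{th-2} Let $d=1,2$. For every $1\le p<\infty$,
\begin{equation}\label{growth}
\lim_{t\to\infty}t^{-\frac{4-d}{3-d}}\log\|u(t,x)\|_{\cL^p}
=(3-d)(4-d)^{-\frac{4-d}{3-d}}\,\cJ_p^{-\frac1{3-d}} .
\end{equation}
\end{theorem}

For $p\ge2$, \eqref{growth} is a theorem of \cite{BCC}; the new range is $1\le p<2$. The next result describes what happens in that range.

\begin{theorem}\label{th-3} Let $d=1,2,3$. Then $0<\cJ_1<\infty$ and $\cJ_p\uparrow\cJ_1$ as $p\downarrow1$. There is $p_*=p_*(d)\in(1,2)$ such that
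$$
\cJ_p=\frac I{2(p-1)}\quad\hbox{for }p\ge p_*,\qquad\qquad \cJ_p<\frac I{2(p-1)}\quad\hbox{for }1<p<p_* .
$$
\end{theorem}

So in $d=3$ the solution continues beyond $T_2$, but no integrable solution exists beyond $\cJ_1$. In $d=1,2$, $\E|u(t,x)|$ grows faster than exponentially although $\E u(t,x)=1$.

It is instructive to compare with the parabolic model, where white noise is critical in $d=2$. There too the second moment is finite only for a short time (see \cite{Hu}, and \cite{CDOT} for critical times of moments). But Quastel, Ram\'irez and Vir\'ag \cite{QRV} constructed a non-negative integrable solution for all time. Theorems \ref{th-1} and \ref{th-3} show that this has no hyperbolic counterpart. Exact moment asymptotics for the wave equation have recently been obtained in other settings: in the Stratonovich regime \cite{CH,LC}, for noise fractional in time in $d=1$ \cite{BCW}, and for rough spatial noise \cite{WXZ}. We know of no earlier proof of \eqref{conj}, and of no sharp result for \eqref{eq} with $p<2$. For real potentials \eqref{J} is Keller's problem \cite{Kel}; for eigenvalue bounds with complex potentials see \cite{Fra}.

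Our method shares the Laplace transform in time with that of X.~Chen \cite{Chen}, which has its roots in \cite{BCC,CH}. In \cite{Chen} the $k$-th term of the Stratonovich expansion is Laplace transformed in time, at the parameter $k/t$. Each wave kernel becomes a Brownian resolvent, and the second moment becomes a sum over the pairings of two chains, each of which is bounded by a product of norms of single links. A similar computation applies to \eqref{eq} because the Skorohod solution is an average of Stratonovich solutions in the complex noise $\dot W+i\dot W'$. To keep the cancellations we let the Laplace parameter be complex. Far from the real axis the pairing bound improves by an arbitrarily small factor per link, so that part of the solution is square integrable for all time. The rest is summed into the resolvent of a random operator and estimated pathwise, on a contour chosen according to the noise. The constant $\cJ_p$ tells how far to the left this contour can be moved.

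Two points are not decided here: the value of $p_*$, and the single time $t=\cJ_p$ when $p<p_*$.

The paper is arranged as follows. Section \ref{M} defines the solution and its approximations. Section \ref{B} proves the moment bound. Section \ref{V} studies \eqref{J} and proves Theorem \ref{th-3}. Section \ref{R} treats the resolvent in a complex noise. Theorems \ref{th-1} and \ref{th-2} are proved in Section \ref{P}.

\section{Skorohod solution and approximations}\label{M}

\subsection{Green's function}

Let $G(t,x)$ be the fundamental solution of the wave equation. For $d\le3$, $G(t,\cdot)$ is a non-negative measure of mass $t$ on $\{|x|\le t\}$. For $\theta=\sigma+i\omega$ with $\sigma>0$, put
\begin{equation}\label{lap}
G_\theta(x)=\int_0^\infty e^{-\theta t}G(t,x)dt,\qquad \widehat G_\theta(\eta)=\frac1{\theta^2+|\eta|^2}.
\end{equation}
For $d=3$ this reads $G_\theta(x)=e^{-\theta|x|}/(4\pi|x|)$. We also write $G_\theta$ for the operator $(\theta^2-\Delta)^{-1}$. Positivity of $G$ and the factorization of $\theta^2+|\eta|^2$ give
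\begin{equation}\label{dom}
|G_\theta(x)|\le G_\sigma(x),\qquad \|G_\theta\|_{L^2\to L^2}\le(\sigma|\theta|)^{-1}.
\end{equation}

For $V\in L^2$ the operator $VG_\theta$ is Hilbert--Schmidt, since $G_\sigma\in L^2$. By the analytic Fredholm theorem,
$$
R(\theta;V)=(\theta^2-\Delta-V)^{-1}=G_\theta(1-VG_\theta)^{-1}:\ L^2\to H^2
$$
is meromorphic in $\re\theta>0$, and its poles are the rates of $V$. Functions in $H^2$ have integrable Fourier transforms, and so are continuous.

For $r>0$ write $V^{[r]}(x)=r^{-2}V(x/r)$. Then $R(\theta;V)$ is conjugate by a dilation to $r^{-2}R(\theta/r;V^{[r]})$, and
\begin{equation}\label{scale}
\|V^{[r]}\|_2^2=r^{-\nu}\|V\|_2^2,\qquad \cE_p(V^{[r]})=r^{-\nu}\cE_p(V).
\end{equation}

\subsection{$\cL^p$-solutions}

\begin{definition}\label{def}
An $\cL^p$-solution on $[0,T]$ is a jointly measurable field $u(t,x)$ of $\sigma(W)$-measurable random variables, bounded in $\cL^p$ over $[0,T]\times\R^d$, such that
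$$
\E\big[(u(t,x)-1)e^{iW(\psi)}\big]=i\int_0^t\!\!\int_{\R^d}G(t-s,x-y)\psi(y)\E\big[u(s,y)e^{iW(\psi)}\big]dyds
$$
for all $(t,x)$ and all real Schwartz functions $\psi$.
\end{definition}

This is the duality relation of the Skorohod integral, tested on $e^{iW(\psi)}$. For a bounded Borel function $V$, let $v(t,x;V)$ be the mild solution of \eqref{eq} with $V$ in place of $\dot W$. It is given by iteration, and $|v|\le\cosh(t\sup|V|^{1/2})$. The same iteration shows that the relation in Definition \ref{def} is equivalent to
\begin{equation}\label{S}
\E\big[u(t,x)e^{iW(\psi)}\big]=e^{-\|\psi\|_2^2/2}\,v(t,x;i\psi).
\end{equation}
This determines $u(t,x)$ almost surely. The partial sum $U_N$ satisfies \eqref{S} with $v$ replaced by its Taylor polynomial of degree $N$ in the potential.

\begin{lemma}\label{L-mono}
Suppose that a $\sigma(W)$-measurable $U\in\cL^p$ satisfies \eqref{S} at one point $(t,x)$. Then there is an $\cL^p$-solution on $[0,t]$, and $\|u(s,y)\|_{\cL^p}\le\|U\|_{\cL^p}$ for all $s\le t$ and $y$. If $p=2\le q$, then $\|u(s,y)\|_{\cL^q}\le\|U\|_{\cL^2}$ for $s\le(q-1)^{-1/\nu}t$.
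\end{lemma}

\begin{proof}
Let $\lambda=s/t$ and $AV=\lambda^2V(y+\lambda(\cdot-x))$. Then $v(s,y;V)=v(t,x;AV)$, and $A$ has norm $\lambda^{\nu/2}$ on $L^2$. Thus $u(s,y)=\Gamma(A^*)U$ satisfies \eqref{S}, where $\Gamma$ denotes second quantization. The operator $\Gamma(A^*)$ is a contraction on $\cL^p$. By Nelson's theorem it is a contraction from $\cL^2$ to $\cL^q$ when $\|A\|^2\le(q-1)^{-1}$; see \cite[Chapters 4 and 5]{Jan}. The field is continuous in $\cL^p$, so it has a measurable version.
\end{proof}

This use of hypercontractivity is due to L\^e \cite{Le}.

\subsection{Stratonovich expansion in a complex noise}\label{haar}

Fix a cube $\Lambda=[-\ell,\ell)^d$ with $\ell$ an integer. For dyadic $N=1,2,4,\dots$, let $H_N$ be the space of real functions that vanish off $\Lambda$ and are constant on dyadic cubes of side $1/N$. Let $\Pi_N$ be the orthogonal projection onto $H_N$. We use the Haar basis of $L^2(\Lambda)$. The \emph{level} of a basis function is the least $L$ such that it lies in $H_L$. There are at most $|\Lambda|L^d$ functions of level $L$. They are bounded by $L^{d/2}$, and at most $2^d$ of them are non-zero at any point.

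Let $W'$ be an independent copy of $W$, and let $\E'$ be expectation over $W'$. Set
$$
w=\Pi_N\dot W,\qquad w'=\Pi_N\dot W',\qquad Z=w+iw'.
$$
Let $F(V)=\sum_k\langle f_k,V^{\otimes k}\rangle$, with $f_k$ symmetric, be an entire function of exponential type on $H_N+iH_N$, possibly with values in a Hilbert space. The brackets are bilinear. Thus $F(Z)$ is a Stratonovich expansion: it is made of ordinary products of the smoothed noise. Put $F^\diamond=\E'F(Z)$. The $k$-th Hermite polynomial is $\E(x+ig)^k$, with $g$ standard normal. Hence $F^\diamond$ is the chaos series with kernels $f_k$, a classical fact, and
\begin{equation}\label{wick}
\E\big[F^\diamond e^{iW(\psi)}\big]=e^{-\|\psi\|_2^2/2}F(i\Pi_N\psi),\qquad \E\|F^\diamond\|^2=\sum_kk!\,\|f_k\|^2 .
\end{equation}
For $h\in H_N$, the shift of contour $w'\mapsto w'+ih$ in the Gaussian integral gives
\begin{equation}\label{shift}
\|F^\diamond\|\le e^{\|h\|_2^2/2}\,\E'\|F(Z-h)\| .
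\end{equation}
Since $w$ is fixed in this integral, $h$ may be any function of $w$.

\section{Stratonovich moment bound}\label{B}

Let $\eta_0\in\R^d$, $\eta_j=\eta_0+\xi_1+\dots+\xi_j$ and $\eta_j^\pi=\eta_0+\xi_{\pi(1)}+\dots+\xi_{\pi(j)}$, where $\pi$ is a permutation of $\{1,\dots,k\}$. Define $m_0=1$ and
\begin{equation}\label{mk}
m_k(\theta)^2=\sup_{\eta_0}\frac1{k!}\sum_\pi\int_{(\R^d)^k}\prod_{j=1}^k\widehat G_\theta(\eta_j)\overline{\widehat G_\theta(\eta_j^\pi)}\,\frac{d\xi}{(2\pi)^{dk}} .
\end{equation}
The expression under the supremum is the squared $L^2$ norm of the symmetrized kernel of the chain $V\mapsto(G_\theta V)^ke^{i\eta_0\cdot}(x)$. Up to the factor $2^kk!$, it is the second moment of this chain in the noise $\dot W+i\dot W'$. Only pairings between the two chains occur, because this noise has zero covariance with itself. By Minkowski's inequality,
\begin{equation}\label{kernel}
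\hbox{the symmetrized kernel of }V\mapsto(G_\theta V)^kf(x)\hbox{ has norm at most }m_k(\theta)\|\widehat f\|_1 .
\end{equation}

By the Cauchy--Schwarz inequality each pairing in \eqref{mk} is at most $\|G_\theta\|_2^{2k}$. This resembles the bound of \cite[Theorem 3.1]{Chen}. In $d=3$, $\|G_\theta\|_2$ does not depend on $\im\theta$, and we need the following improvement. Its mechanism, the dominance of the identity pairing, is familiar from kinetic limits \cite{EY}.

\begin{theorem}\label{th-B}
For every $\epsilon>0$ there are $K$ and $C$ such that
$$
m_k(\theta)\le C\epsilon^k(\re\theta)^{-\nu k/2}\qquad\hbox{for all }k\ge0\hbox{ and }|\im\theta|\ge K\re\theta .
$$
\end{theorem}

\begin{proof}
By scaling let $\theta=1+i\omega$. Symmetrize only within the first $k$ and within the last $l$ variables. This leaves $\eta_k$ fixed, and full symmetrization can only decrease the norm further. Hence $m_{k+l}\le m_km_l$. Also $m_1=\|G_\theta\|_2\le\|G_1\|_2$. So it suffices to find one $k\ge1$ with $\limsup_{|\omega|\to\infty}m_k<\epsilon^k$.

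For $d\le2$, $G_\theta(x)\to0$ for $x\ne0$ by \eqref{lap} and the Riemann--Lebesgue lemma. By \eqref{dom} and dominated convergence, $k=1$ will do.

Let $d=3$, and let $\mu$ be the probability measure proportional to $|\widehat G_\theta(\eta)|^2d\eta$. Its radial density is at most $C(1+(|\eta|-|\omega|)^2)^{-1}$. So under $\mu$, $\eta/|\omega|$ converges in law to a uniform point of the unit sphere.

Fix $k$ and $\pi\ne{\rm id}$. Let $j$ be the first index with $l=\pi(j)\ne j$. Then $l>j$ and $\eta_j^\pi=\eta_{j-1}+\eta_l-\eta_{l-1}$. Let $S=\{\eta:\ ||\eta|-|\omega||\le\delta|\omega|\}$. Split the integral in \eqref{mk} according to whether $\eta_j^\pi\in S$, and apply the Cauchy--Schwarz inequality to each part. The term of $\pi$ is bounded by
$$
\|G_1\|_2^{2k}\Big(\P\{\eta_{j-1}+\eta_l-\eta_{l-1}\in S\}^{1/2}+\mu(S^c)^{1/2}\Big),
$$
where $\eta_1,\dots,\eta_k$ are now independent with law $\mu$. As $|\omega|\to\infty$ we have $\mu(S^c)\to0$. Condition on $\eta_{j-1}$. The upper limit of the probability, uniformly in $\eta_0$, is at most
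$$
\sup_{y\in\R^3}\P\big\{\big||y+e-e'|-1\big|\le2\delta\big\},
$$
with $e,e'$ independent and uniform on the sphere. This tends to $0$ with $\delta$, since $e-e'$ has a density. Only the identity survives, and so $\limsup m_k^2\le\|G_1\|_2^{2k}/k!$. This is less than $\epsilon^{2k}$ for large $k$.
\end{proof}

\begin{lemma}\label{L-high}
For every $M$ there is $K(M)$ such that no $V$ with $\|V\|_2\le M$ has a rate with $\re\theta\ge1$ and $|\im\theta|\ge K(M)\re\theta$.
\end{lemma}

\begin{proof}
An eigenfunction satisfies $f=(G_\theta V)^kf$. By \eqref{kernel} and Theorem \ref{th-B}, $\|f\|_\infty\le C(\epsilon M)^k\|\widehat f\|_1$. Take $\epsilon<1/M$ and let $k\to\infty$.
\end{proof}

For $d=3$ the lemma also follows from the stronger bound $|\theta|\le C\|V\|_2^2$ of Frank \cite{Fra}.

\section{Proof of Theorem \ref{th-3}}\label{V}

We begin with a compactness statement of the kind introduced by Lions \cite{Lio}.

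\begin{lemma}\label{L-cc}
Let $\theta_j\to\theta$ with $\re\theta>0$, let $V_j$ be bounded in $L^2$, and let $\|f_j\|_{H^1}=1$. Suppose that $(\theta_j^2-\Delta-V_j)f_j\to0$ in $H^{-1}$. Then, along a subsequence and after translations, $V_j\to V$ weakly in $L^2$ and $f_j\to f\ne0$ weakly in $H^1$, with $(\Delta+V)f=\theta^2f$.
\end{lemma}

\begin{proof}
We have $1\le C\|V_jf_j\|_{H^{-1}}+o(1)\le C\|f_j\|_4+o(1)$. Sobolev's inequality on the unit cubes $D$ gives $\|f_j\|_4^4\le C\sup_D\|f_j\|_{L^4(D)}^2$. After translation, $\|f_j\|_{L^4(D)}\ge c>0$ on a fixed cube. Pass to weak limits. By Rellich's theorem $f_j\to f$ in $L^4_{\rm loc}$. So $f\ne0$, and $V_jf_j\to Vf$ weakly in $L^{4/3}$.
\end{proof}

The following consequence is needed in Section \ref{P}.

\begin{lemma}\label{L-res}
Let $p>1$, $0<a'<\cJ_p$, $M>0$ and $K\ge K(M)$. Then $\|R(\theta;V)\|_{H^{-1}\to H^1}$ is bounded over all pairs with $1\le\re\theta\le2$ that satisfy one of the conditions
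\begin{enumerate}
\item[(a)] $|\im\theta|\le K\re\theta$ and $\cE_p(V)\le a'(\re\theta)^\nu$;
\item[(b)] $|\im\theta|=K\re\theta$ and $\|V\|_2\le M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by $V$ is compact from $H^1$ to $H^{-1}$, so $\theta^2-\Delta-V$ has index zero. If the claim fails, Lemma \ref{L-cc} produces a potential $V$ with a rate $\theta$. By weak lower semicontinuity the pair satisfies (a) or (b). This contradicts \eqref{J} or Lemma \ref{L-high}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-3}]
By \eqref{scale} it is enough to consider rates $\theta=1+i\omega$ in \eqref{J}.

\emph{Step 1: $p\ge2$.} Let $f$ be an eigenfunction and $g=Vf$, so that $f=G_\theta g$. By \eqref{dom}, the dual form of \eqref{sob} and H\"older's inequality,
\begin{equation}\label{chain}
\int|g||f|\le\langle|g|,G_1|g|\rangle\le I^{-1/2}\|g\|_{4/3}^2\le I^{-1/2}\|V\|_2\int|g||f| .
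\end{equation}
So $\|V\|_2^2\ge I$, and $\cJ_p>0$ for all $p$. The real potential $Q^2$ has rate $1$ and squared norm $I$. Hence $\cJ_p\le I/(2(p-1))$ for $p>1$, with equality for $p\ge2$.

\emph{Step 2: $\cJ_1<\infty$.} Let $B$ be the unit ball and $A_\lambda=(1-\Delta+i\lambda1_{B^c})^{-1}$. For $f=A_\lambda g$,
$$
\|f\|_{H^1}^2+i\lambda\|f\|_{L^2(B^c)}^2=\int g\bar f .
$$
So $\|f\|_{H^1}\le\|g\|_2$ and $\|f\|_{L^2(B^c)}^2\le\|g\|_2^2/\lambda$. Let $A_\infty$ be the inverse of $1-\Delta$ on $B$ with Dirichlet condition, extended by zero. If $g_\lambda\to g$ weakly as $\lambda\to\infty$, Rellich's theorem shows that $A_\lambda g_\lambda\to A_\infty g$ in $L^2$. Since $A_\infty$ is compact, $A_\lambda\to A_\infty$ in norm. So $A_\lambda$ has spectrum near the top eigenvalue of $A_\infty$. This means that $\Delta+i\lambda1_B$ has a spectral point $i\lambda+O(1)$. For large $\lambda$ it is not real, so it is the square of a rate.

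\emph{Step 3: the limit $p\downarrow1$.} Clearly $\cJ_p$ is non-increasing on $[1,\infty)$. Take $p_j\downarrow1$ and $V_j$ with rates $1+i\omega_j$ such that $\cE_{p_j}(V_j)\le\cJ_{p_j}+1/j$. Then $V_j$ is bounded and $\re V_j\to0$ in $L^2$. By Lemma \ref{L-high}, $\omega_j$ is bounded. Lemma \ref{L-cc} gives a purely imaginary $V$, with a rate of real part $1$, such that $\cE_1(V)\le\lim\cJ_{p_j}$. Thus $\cJ_p\uparrow\cJ_1$.

\emph{Step 4: stability.} Let $V$ have the rate $1+i\omega$, and put $\delta=\|V\|_2^2-I\ge0$. We claim that
\begin{equation}\label{stab}
\|\im V\|_2^2\le C\delta .
\end{equation}
This is trivial when $\delta$ is bounded away from $0$.

We first show that $\omega^2\le C\delta$ for small $\delta$. Otherwise there is a sequence with $\delta_j\to0$, $\omega_j\ne0$ and $\delta_j/\omega_j^2\to0$. Normalize the eigenfunctions in $H^1$. By Lemmas \ref{L-high} and \ref{L-cc} we may assume that $\omega_j\to\omega$ and that $g_j=V_jf_j$ has a non-zero weak limit in $L^{4/3}$. We may also assume that $|g_j|\to\gamma$ weakly. Fix a cube $D$ with $\int_D\gamma>0$.

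Let $\tau_x$ be a random time with law $e^{-t}G(t,x)dt/G_1(x)$; for $d=3$, $\tau_x=|x|$. By \eqref{lap}, $G_{1+i\omega}(x)=G_1(x)\E e^{-i\omega\tau_x}$. Write $f_j=|f_j|e^{ia_j}$ and $g_j=|g_j|e^{ib_j}$. The difference between the second and the first member of \eqref{chain} equals
$$
\frac12\iint|g_j(x)||g_j(y)|G_1(x-y)\,\E\big|e^{i(b_j(y)-a_j(x)-\omega_j\tau_{x-y})}-1\big|^2dxdy,
$$
and by \eqref{chain} it is at most $C\delta_j$. Take four points $x,x',y,y'$ in $D$, and put
$$
\phi=\tau_{x-y}-\tau_{x-y'}-\tau_{x'-y}+\tau_{x'-y'}
$$
with independent times. The phases $a_j$ and $b_j$ cancel in this alternating sum. Since $G_1(x-y)\ge c$ on $D\times D$, the triangle inequality gives
$$
\int_{D^4}|g_j|^{\otimes4}\,\chi_{\omega_j}\le C\delta_j/\omega_j^2\to0,\qquad
\chi_\omega=\omega^{-2}\,\E|e^{i\omega\phi}-1|^2,\quad \chi_0=\E\phi^2 .
$$
Now $\chi_{\omega_j}\to\chi_\omega$ boundedly, and $|g_j|^{\otimes4}\to\gamma^{\otimes4}$ weakly in $L^{4/3}(D^4)$. So $\int_{D^4}\gamma^{\otimes4}\chi_\omega=0$. But $\chi_\omega>0$ almost everywhere. Indeed, $\phi$ has a density when $d\le2$, and when $d=3$ it is a non-constant analytic function of the four points off the diagonals. This is a contradiction.

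Next, the real part of the eigenvalue equation tested on $\bar f$ gives
$$
(1-\omega^2)\|f\|_{H^1}^2\le\int\re V\,|f|^2\le I^{-1/2}\|\re V\|_2\|f\|_{H^1}^2 .
$$
So $\|\re V\|_2^2\ge I-C\delta$ for small $\delta$, and \eqref{stab} follows.

\emph{Step 5: conclusion.} The function $p\mapsto(p-1)\cJ_p$ is an infimum of non-decreasing affine functions. So it is non-decreasing and continuous on $(1,\infty)$. It is at most $I/2$ by Step 1, and it tends to $0$ as $p\downarrow1$ by Step 2. By \eqref{stab} there is $c\in(0,1)$ with
$$
\|\re V\|_2^2+(1-c)\|\im V\|_2^2\ge I .
$$
So the function equals $I/2$ for $p\ge2-c$. Let $p_*$ be the first point at which it reaches this value.
\end{proof}

\section{The resolvent in a complex noise}\label{R}

We show that the fine scales of the complex noise change the resolvent very little, except on an event of very small probability. For real white noise in $d=3$ the resolvent is constructed in \cite{Lab} by regularity structures. The complex noise needs no renormalization, and Cauchy's estimate in the coupling constant allows a direct argument.

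Let $X$ be the space with norm $\|f\|_X^2=\sum_D\|f\|_{L^4(D)}^2$, where $D$ runs over the unit lattice cubes. Then $H^1\subset X\subset L^2\subset X'\subset H^{-1}$. Write $\|\cdot\|_*$ for the operator norm from $X'$ to $X$. Multiplication by $U$ maps $X$ to $X'$ with norm at most $\sup_D\|U\|_{L^2(D)}$. By the inequalities of H\"older and Young, an operator with kernel $A(x,y)$ satisfies
\begin{equation}\label{schur}
\|A\|_*\le\sum_{l\in\mathbb Z^d}\sup_D\|A\|_{L^4(D\times(D+l))} .
\end{equation}

Let $U$ be bounded with compact support, and let $\theta$ range over a compact subset of the right half-plane. There are $\delta_0$ and $C$, depending only on that set, such that
\begin{equation}\label{move}
\|R(1;U)-G_1\|_*\le\delta\le\delta_0\quad\Longrightarrow\quad\|R(\theta;U)-G_\theta\|_*\le C\delta .
\end{equation}
Here and below, a bound on a resolvent includes its existence. To see \eqref{move}, use
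$$
R(\theta;U)=\big(1+(\theta^2-1)R(1;U)\big)^{-1}R(1;U),
$$
and note that $1+(\theta^2-1)G_1$ has the bounded inverse $1-(\theta^2-1)G_\theta$ on $X$.

\begin{theorem}\label{th-R}
Let $\delta,B>0$. For every large enough dyadic $\kappa$ there is $C$ with the following property. Let $\Xi$ be the orthogonal projection of $\dot W+i\dot W'$ onto the span of finitely many bounded real functions. Assume that these vanish off a cube $\Lambda_0$ with $|\Lambda_0|\ge1$, and have mean zero on each dyadic cube of side $1/\kappa$. Then there is a random variable $\cZ\ge1$ such that
$$
\P\{\cZ>x\}\le C|\Lambda_0|e^{-Bx^2}\quad(x>0),\qquad\quad
\|R(1;z\Xi)-G_1\|_*\le\delta\quad(z\in\mathbb C,\ |z|\le1/\cZ).
$$
\end{theorem}

\begin{proof}
We may assume that $\delta$ is small. For $j\ge0$ let $\Xi_j=\Xi^{[2^j]}$ and $R_j(z)=R(1;z\Xi_j)$. Dilations by $2$ and $1/2$ are bounded on $X$ and $X'$. So \eqref{move}, with $\theta=1/2$, gives a constant $C_0$ such that
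\begin{equation}\label{step}
\|R_{j+1}(z)-G_1\|_*\le\delta\quad\Longrightarrow\quad\|R_j(z)-G_1\|_*\le C_0\delta .
\end{equation}
Fix $m$ with $C_0\sum_{k>m}2^{-k/4}\le1/2$. The Taylor coefficients of $R_j$ are $A_{j,k}=(G_1\Xi_j)^kG_1$. Set
$$
\cZ_{j,k}=2^{j/4}\big(2m\delta^{-1}\|A_{j,k}\|_*\big)^{1/k},\qquad \cZ=1\vee\sup_{j\ge0}\max_{1\le k\le m}\cZ_{j,k}.
$$

We show by downward induction on $j$ that $\|R_j(z)-G_1\|_*\le\delta$ for $|z|\le2^{j/4}/\cZ$. This holds for large $j$, since $\|\Xi_j\|_\infty=4^{-j}\|\Xi\|_\infty$. Suppose it holds for $j+1$. By \eqref{step}, $R_j-G_1$ is holomorphic and bounded by $C_0\delta$ on $|z|\le2^{(j+1)/4}/\cZ$. On the smaller disc, Cauchy's estimate bounds the sum of its Taylor terms of order above $m$ by $\delta/2$. The terms of orders $1,\dots,m$ add up to at most $\delta/2$, by the definition of $\cZ$. This completes the induction, and $j=0$ is the resolvent bound.

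It remains to estimate the tail of $\cZ$. The field $\Xi_j$ is $2^{-j\nu/2}$ times a projection $P_j$ of a complex white noise. The range of $P_j$ consists of functions supported in $\Lambda_j=2^j\Lambda_0$, with mean zero on dyadic cubes of side $2^j/\kappa$. Put
$$
f_{x,y}(x_1,\dots,x_k)=G_1(x-x_1)G_1(x_1-x_2)\cdots G_1(x_k-y).
$$
Then $A_{j,k}(x,y)=\langle f_{x,y},\Xi_j^{\otimes k}\rangle$. Bounding each pairing as in Section \ref{B}, and using $\nu\ge1$,
\begin{equation}\label{second}
\E|A_{j,k}(x,y)|^2\le2^kk!\,2^{-jk}\,\|P_j^{\otimes k}f_{x,y}\|_2^2 .
\end{equation}

We bound the last norm in two ways. First,
$$
\|P_j^{\otimes k}f_{x,y}\|_2^2\le e^{-\frac12|x-y|-\frac12\dist(x,\Lambda_j)}\,\big(e^{|\cdot|}G_1^2\big)^{*(k+1)}(x-y).
$$
The convolution is in $L^2$, because $e^{|\cdot|}G_1^2\in L^1\cap L^{4/3}$ and $k\ge1$. Second, let $\kappa\ge2^j$, and let $\bar\Pi$ be averaging over all dyadic cubes of side $2^j/\kappa$ in $\R^d$. Then $P_j\le1-\bar\Pi$. The integral
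$$
\int_D\int_{\R^d}\|(1-\bar\Pi)^{\otimes k}f_{x,y}\|_2^4\,dydx
$$
is the same for all unit lattice cubes $D$. By dominated convergence it tends to $0$ as $\kappa/2^j\to\infty$. Taking the geometric mean of the two bounds, we get for $k\le m$
$$
\Big(\int_D\int_{D+l}\|P_j^{\otimes k}f_{x,y}\|_2^4\,dydx\Big)^{1/4}\le\epsilon_j\,e^{-c|l|-c\dist(D,\Lambda_j)} .
$$
Here $\epsilon_j>0$ depends only on $j$ and $\kappa$. It is bounded, and it tends to $0$ as $\kappa\to\infty$ for each fixed $j$.

Let $q\ge4$. Combine \eqref{schur} and \eqref{second} with Minkowski's inequality and hypercontractivity, and replace the supremum over $D$ by a sum of $q$-th powers. This gives
$$
\E\|A_{j,k}\|_*^q\le2^{jd}|\Lambda_0|\big(C\epsilon_j\,q^{k/2}2^{-jk/2}\big)^q .
$$
For $x\ge1$ apply Markov's inequality with $q=b_jx^2$, where $b_j=c_\delta2^{j/2}\min_{k\le m}\epsilon_j^{-2/k}$ and $c_\delta>0$ is small. If $b_j\ge4$, we obtain
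$$
\P\{\cZ_{j,k}>x\}\le2^{jd}|\Lambda_0|e^{-b_jx^2}.
$$
For $\kappa$ large, $b_j\ge B+4+4j$ for all $j$. Summing over $j$ and $k$ proves the tail bound for $x\ge1$. For $x<1$ it is trivial.
\end{proof}

\section{Proof of Theorems \ref{th-1} and \ref{th-2}}\label{P}

\subsection{Upper bound}

Given $T>0$, take $\ell=\lceil T\rceil+2$ in Section \ref{haar}. Let $\cH=L^2([0,T]\times[0,1]^d)$ and
$$
u_N(s,x)=\E'v(s,x;Z).
$$

\begin{theorem}\label{th-U}
Let $1<p\le2$, $0<a<\cJ_p$ and $A\ge1$. There are $C$ and $n_1$ such that, whenever $n_*\ge n_1$ is dyadic and $A^{-1}\le T\le An_*^{3-d}$,
$$
\sup_N\big(\E\|u_N\|_\cH^p\big)^{1/p}\le C\exp\{2Tn_*+\Psi\},\qquad\hbox{where}\quad\Psi=\sup_{n\ge0}\{Tn-an^\nu\}.
$$
\end{theorem}

\begin{proof}
Constants below may depend on $p,a,A$, but not on $T$, $n_*$ or $N$. The hypothesis implies
\begin{equation}\label{Tn}
Tn\le An^\nu\quad(n\ge n_*),\qquad|\Lambda|\le Cn_*^2 .
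\end{equation}
Fix $a'\in(a,\cJ_p)$, and define $M$ by $M^2=16e^4a'p^2/(p-1)^2$. Fix $K\ge K(M)$ so large that Theorem \ref{th-B} holds with $\epsilon^2=(2e^2A)^{-1}$.

\emph{Step 1: high frequencies in time.} Let $\varphi=\varphi_0(\cdot/\ell)$, where $\varphi_0\in C_c^\infty$ is fixed and equals $1$ on $[-1,1]^d$. For $V\in H_N+iH_N$, let $F(s,x;V)$ solve the wave equation with potential $V$ and initial data $(\varphi,0)$. By the finite speed of propagation, $F=v$ on $[0,T]\times[0,1]^d$. So $u_N=F^\diamond$ in $\cH$. The Laplace transforms of $F$ and of its part $F_k$ of degree $k$ are
$$
\Phi(\theta;V)=\theta R(\theta;V)\varphi,\qquad\Phi_k(\theta;V)=\theta(G_\theta V)^kG_\theta\varphi .
$$
Let ${\cal C}_\sigma$ be the segment from $\sigma(1-iK)$ to $\sigma(1+iK)$. Put $\sigma_k=n_*+k/T$ and
$$
F_{\rm low}(s;V)=\frac1{2\pi i}\sum_{k\ge0}\int_{{\cal C}_{\sigma_k}}e^{\theta s}\Phi_k(\theta;V)d\theta,\qquad F_{\rm high}=F-F_{\rm low}.
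$$
By \eqref{dom} these are entire functions of exponential type in $V$.

The part of degree $k$ of $F_{\rm high}$ is the Laplace inversion integral of $\Phi_k$ over $\re\theta=\sigma_k$, $|\im\theta|>K\sigma_k$. For $\re\theta\ge1$ we have $|\widehat G_\theta(\eta)|\le|\theta|^{-2}(1+|\eta|^2)$, so that $\|\widehat G_\theta\widehat\varphi\|_1\le C|\theta|^{-2}$. Now use \eqref{wick}, Plancherel's identity in $s$, \eqref{kernel} and Theorem \ref{th-B}:
\begin{equation}\label{high}
\E\|F_{\rm high}^\diamond\|_\cH^2\le C\sum_{k\ge0}k!\,e^{2T\sigma_k}\epsilon^{2k}\sigma_k^{-\nu k}\int_\R\frac{d\omega}{1+\omega^2}
\le Ce^{2Tn_*}\sum_{k\ge0}(e^2A\epsilon^2)^k\le Ce^{2Tn_*}.
\end{equation}
The second inequality holds because $k\le T\sigma_k\le A\sigma_k^\nu$.

\emph{Step 2: a contour formula for $F_{\rm low}$.} For a function $\psi$ of $\theta$, write
$$
[\psi](\sigma)=(1+iK)\psi(\sigma(1+iK))-(1-iK)\psi(\sigma(1-iK)).
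$$
For holomorphic $\psi$ this is the derivative of $\int_{{\cal C}_\sigma}\psi$ in $\sigma$. Let $\Phi_{\le}(\theta)=\sum_{k:\,\sigma_k\le\re\theta}\Phi_k(\theta)$. We claim that
\begin{equation}\label{contour}
2\pi iF_{\rm low}(s)=\int_{{\cal C}_n}e^{\theta s}\Phi\,d\theta+\int_n^\infty\big[e^{\theta s}(\Phi-\Phi_\le)\big]d\sigma-\int_{n_*}^n\big[e^{\theta s}\Phi_\le\big]d\sigma
\end{equation}
for every $n\ge n_*$ such that $V$ has no rate with $\re\theta\ge n$ and $|\im\theta|\le K\re\theta$. If $n^2\ge e^2\|V\|_\infty$, move each ${\cal C}_{\sigma_k}$ to ${\cal C}_n$ and sum over $k$; all sums converge absolutely by \eqref{dom}. As long as no rate is met, the right side has derivative zero in $n$. This proves the claim.

\emph{Step 3: the shift and the choice of $n$.} Call a Haar coefficient of level $L$ \emph{large} if its absolute value exceeds $(L\vee n_*)^{1/4}$. Let $y$ and $y'$ be the parts of $w$ and $w'$ formed by their large coefficients. By independence and \eqref{Tn}, for each $b\in(0,1)$,
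\begin{equation}\label{big}
\E e^{b\|y\|_2^2/2}\le\exp\Big\{C_b|\Lambda|\sum_LL^de^{-c_b(L\vee n_*)^{1/2}}\Big\}\le C_b' ,
\end{equation}
and the same holds for $y'$. We shall use \eqref{shift} with $h=y/p$. Write $Z_{\rm l}=y+iy'$, $Z_{\rm s}=Z-Z_{\rm l}$ and
$$
Y=Z-h=V+Z_{\rm s},\qquad V=\frac{p-1}p\,y+iy' .
$$
Since $p\le2$,
\begin{equation}\label{cost}
\cE_p(V)=\frac{p-1}{2p^2}\|y\|_2^2+\frac12\|y'\|_2^2,\qquad\|V\|_2^2\le\|Z_{\rm l}\|_2^2\le\frac{2p^2}{(p-1)^2}\,\cE_p(V).
\end{equation}

Let $\delta$ and $B_1$ be constants, to be fixed in Steps 4 and 6 independently of $\kappa$. For dyadic $r\ge n_*$, the field $((1-\Pi_{\kappa r})Z)^{[r]}$ is $r^{-\nu/2}$ times a field $\Xi$ as in Theorem \ref{th-R}, with $\Lambda_0=r\Lambda$. Let $\cZ_r$ be the corresponding variable, for $B=8e^4(B_1+1)$. Define $n_0\ge0$ by
$$
n_0^\nu=\sup_{r\ge n_*}8e^4\cZ_r^2\,1\{8e^4\cZ_r^2>r^\nu\}.
$$
For $\kappa$ large, Theorem \ref{th-R} and \eqref{Tn} give
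\begin{equation}\label{n0}
\E e^{B_1n_0^\nu}\le1+C|\Lambda|\sum_{r\ge n_*}r^de^{-r^\nu}\le C .
\end{equation}
Finally set
$$
n=\max\big\{n_*,\ n_0,\ (\cE_p(V)/a')^{1/\nu}\big\},\qquad\rho(\sigma)=e^2\min\{1,\sigma/n\}^{\nu/2}.
$$

\emph{Step 4: the resolvent of $Y$.} Let $\sigma=\re\theta$. We claim that
\begin{equation}\label{RY}
\|R(\theta;zY)\|_{L^2\to L^2}\le C\sigma^{-2}
\end{equation}
in each of the following cases:
\begin{enumerate}
\item[(a)] $z=1$, $\sigma\ge n$ and $|\im\theta|\le K\sigma$;
\item[(b)] $|z|\le\rho(\sigma)$, $\sigma\ge n_*$ and $|\im\theta|=K\sigma$.
\end{enumerate}
Let $r$ be dyadic with $r\le\sigma<2r$, and put $\theta'=\theta/r$. In both cases
\begin{equation}\label{z}
|z|^2r^{-\nu}\le8e^4(n\vee r)^{-\nu}.
\end{equation}
Decompose $zY^{[r]}=U_1+U_2+U_3+U_4$ according to
$$
Y=V-(1-\Pi_{\kappa r})Z_{\rm l}+\Pi_{\kappa r}Z_{\rm s}+(1-\Pi_{\kappa r})Z .
$$

By \eqref{cost} and \eqref{z}, $\|U_1\|_2$ and $\|U_2\|_2$ are at most $M$. In case (a) we also have $\cE_p(U_1)\le a'(\re\theta')^\nu$. So Lemma \ref{L-res} gives $\|R(\theta';U_1)\|_{H^{-1}\to H^1}\le C_1$, with $C_1$ independent of $\kappa$.

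The function $U_2$ has mean zero on dyadic cubes of side $1/\kappa$. Denote averaging on these cubes by $f\mapsto f_\kappa$. The Sobolev--Poincar\'e inequality gives $\|f-f_\kappa\|_4\le C\kappa^{-1/4}\|f\|_{H^1}$. Hence
$$
\Big|\int U_2fg\Big|=\Big|\int U_2(fg-f_\kappa g_\kappa)\Big|\le CM\kappa^{-1/4}\|f\|_{H^1}\|g\|_{H^1}.
$$
Since $Z_{\rm s}$ has no large coefficients,
$$
\|U_3\|_\infty\le Cr^{-2}(\kappa r)^{d/2+1/4}\le C\kappa^2n_*^{-1/4}.
$$
Take $\kappa$ large, and then $n_1$ large. Then $U=U_1+U_2+U_3$ satisfies $\|R(\theta';U)\|_{H^{-1}\to H^1}\le2C_1$ and $\sup_D\|U\|_{L^2(D)}\le2M+1$. So $1-G_{\theta'}U$ has the inverse $1+R(\theta';U)U$ on $X$, with a bound independent of $\kappa$.

By \eqref{z} and the definition of $n_0$, $|z|r^{-\nu/2}\cZ_r\le1$. Theorem \ref{th-R} and \eqref{move} give $\|R(\theta';U_4)-G_{\theta'}\|_*\le C\delta$. Fix $\delta$ so small that $1-R(\theta';U_4)U$ also has a uniformly bounded inverse on $X$. Then
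$$
R(\theta';zY^{[r]})=\big(1-R(\theta';U_4)U\big)^{-1}R(\theta';U_4)
$$
is uniformly bounded on $L^2$. Scaling back gives \eqref{RY}.

\emph{Step 5: the pathwise bound.} By case (a), formula \eqref{contour} holds for the potential $Y$ and our $n$. In both cases $\|\Phi(\theta;zY)\|_2\le C\|\varphi\|_2/\sigma$. On the two rays $|\im\theta|=K\sigma$, Cauchy's estimate in $z$ yields
$$
\|\Phi_k(\theta;Y)\|_2\le C\|\varphi\|_2\,\sigma^{-1}\rho(\sigma)^{-k}.
$$
For $\sigma\ge n$ we have $\rho(\sigma)=e^2$, and $\Phi-\Phi_\le$ is the sum of the terms with $k>T(\sigma-n_*)$. Therefore
$$
e^{T\sigma}\|\Phi-\Phi_\le\|_2\le C\|\varphi\|_2\,e^{2Tn_*-T\sigma}.
$$
For $\sigma<n$, only terms with $k\le T\sigma$ enter $\Phi_\le$. For these,
$$
e^{T\sigma}\rho(\sigma)^{-k}\le\max\Big\{e^{T\sigma},\ \exp\Big(\frac32T\sigma\log\frac n\sigma\Big)\Big\}\le e^{Tn}.
$$
Insert these bounds in \eqref{contour}. Since $\|\varphi\|_2\le CT^{d/2}$, we get $\|F_{\rm low}(Y)\|_\cH\le C(1+Tn)^Ce^{Tn}$.

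Fix $b\in(a/a',1)$. Consider the three possible values of $n$, and use \eqref{Tn} together with $Tn\le\Psi+an^\nu$. This gives
\begin{equation}\label{path}
\|F_{\rm low}(Y)\|_\cH\le C\exp\big\{2Tn_*+\Psi+2An_0^\nu+b\,\cE_p(V)\big\}.
\end{equation}

\emph{Step 6: integration.} Put $b_1=(1+b(p-1))/p$, so that $b<b_1<1$. By \eqref{shift}, \eqref{cost} and \eqref{path},
$$
\|F_{\rm low}^\diamond\|_\cH^p\le Ce^{p(2Tn_*+\Psi)}\,e^{b_1\|y\|_2^2/2}\Big(\E'\exp\Big\{\frac b2\|y'\|_2^2+2An_0^\nu\Big\}\Big)^p .
$$
Choose conjugate exponents $q,q'$ with $b_1q'<1$, and fix $B_1=4Aq$. Apply H\"older's inequality under $\E'$ and then under $\E$, each time with \eqref{big}. By Jensen's inequality,
$$
\E\|F_{\rm low}^\diamond\|_\cH^p\le Ce^{p(2Tn_*+\Psi)}\big(\E e^{B_1n_0^\nu}\big)^{1/q}.
$$
Together with \eqref{n0} and \eqref{high}, this proves the theorem.
\end{proof}

We now remove the cut-off. Let $1<p\le2$ and $t<T$, and suppose that the bound $\Theta$ in Theorem \ref{th-U} is finite. By H\"older's inequality and Fatou's lemma there is $(s,x)\in[t,T]\times[0,1]^d$ with
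$$
\liminf_{N\to\infty}\|u_N(s,x)\|_{\cL^p}\le(T-t)^{-1/2}\Theta .
$$
Take a weak limit point in $\cL^p$ with this bound. Since $\Pi_N\psi\to\psi$ uniformly on $\Lambda$, \eqref{wick} shows that it satisfies \eqref{S} at $(s,x)$. By Lemma \ref{L-mono} there is an $\cL^p$-solution on $[0,t]$, with norm at most $(T-t)^{-1/2}\Theta$.

If $d=3$ and $t<\cJ_p$, take $t<T=a<\cJ_p$ and $A=T\vee T^{-1}$. Then $\Psi=0$, and the solution exists.

If $d\le2$, take $T=t+1$, and let $n_*$ be the least dyadic number with $An_*^{3-d}\ge T$. For large $t$,
$$
2Tn_*\le4A^{-\frac1{3-d}}T^{\frac{4-d}{3-d}},\qquad\Psi=(3-d)(4-d)^{-\frac{4-d}{3-d}}a^{-\frac1{3-d}}\,T^{\frac{4-d}{3-d}} .
$$
Let $t\to\infty$, then $A\to\infty$ and $a\uparrow\cJ_p$. This gives the upper bound in \eqref{growth}.

In all dimensions, the case $p=1$ follows because $\cJ_p\uparrow\cJ_1$. The case $p>2$ follows from $p=2$, Lemma \ref{L-mono} and $\cJ_p=\cJ_2/(p-1)$.

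\subsection{Lower bound}

Let $1\le p<\infty$, and suppose that there is an $\cL^p$-solution on $[0,t]$. Let $V$ be a complex Schwartz function, purely imaginary if $p=1$. By \eqref{S} and analytic continuation,
\begin{equation}\label{SV}
v(t,0;V)=\E\Big[u(t,0)\exp\Big\{W(V)-\frac12\int V^2\Big\}\Big].
\end{equation}
The exponential has norm $e^{\cE_p(V)}$ in $\cL^{p/(p-1)}$. Also $v(s,0;V)=v(t,0;V^{[t/s]})$. So H\"older's inequality and \eqref{scale} give
\begin{equation}\label{dual}
\|u(t,0)\|_{\cL^p}\ge|v(s,0;V)|\exp\{-(s/t)^\nu\cE_p(V)\}\qquad\hbox{for all }s>0 .
\end{equation}
For real $V$ this is the duality argument of \cite{Chen-17,BCC}. For complex $V$ we must check that a rate really shows up in the growth of $v$.

\begin{lemma}\label{L-grow}
Let $V_0\in L^2$ have a rate $\theta_0$ with $\re\theta_0=1$, and let $0<\epsilon<1$. There is a Schwartz function $V$, purely imaginary if $V_0$ is, which is within $\epsilon$ of a translate of $V_0$ in $L^2$ and satisfies
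$$
\max_{S\le s\le S+1}|v(s,0;V)|\ge e^{(1-\epsilon)S}\qquad\hbox{for all large }S .
$$
\end{lemma}

\begin{proof}
Take a small circle about $\theta_0^2$ in the resolvent set of $\Delta+V_0$, inside which $\re\sqrt{\,\cdot\,}>1-\epsilon/2$. Let $P(V)$ be the Riesz projection of $\Delta+V$ for this circle. The map $V\mapsto P(V)V$ is holomorphic on a ball about $V_0$ in $L^2$.

This map is not identically zero. Let $f$ be an eigenfunction for $\theta_0^2$. Let $\chi\in C_c^\infty$ have integral $1$ and support in the open set $\{f\ne0\}$. For small $\lambda$ put $f_\lambda=f+\lambda\chi$. Define $V_\lambda=(\theta_0^2-\Delta)f_\lambda/f_\lambda$ on the support of $\chi$, and $V_\lambda=V_0$ elsewhere. Then $V_\lambda\to V_0$ in $L^2$, and $(\Delta+V_\lambda)f_\lambda=\theta_0^2f_\lambda$. Since $P(V_\lambda)$ equals its transpose,
$$
\int f_\lambda\,P(V_\lambda)V_\lambda=\int V_\lambda f_\lambda=\int V_0f+\lambda\theta_0^2,
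$$
and this vanishes for at most one $\lambda$.

A non-zero holomorphic map on the ball cannot vanish on a non-empty open subset of $L^2$, nor on one of the real subspace $iL^2(\R^d;\R)$. So there is a Schwartz function $V$, as close to $V_0$ as we like and purely imaginary if $V_0$ is, with $P(V)V\ne0$. After a translation, $(P(V)V)(0)\ne0$. The Laplace transform of $v(\cdot,0;V)$ is
\begin{equation}\label{LT}
\theta^{-1}\big(1+(R(\theta;V)V)(0)\big).
\end{equation}
It therefore has a pole with $\re\theta>1-\epsilon/2$.

Choose $\sigma\in(1-\epsilon,1-\epsilon/2)$ with no pole on the line $\re\theta=\sigma$. By \eqref{dom}, in the half-plane $\re\theta\ge\sigma$ the function \eqref{LT} has finitely many poles and is $O(1/|\theta|)$ at infinity. Subtract its principal parts and apply the Paley--Wiener theorem. We get
$$
v(s,0;V)=E(s)+e^{\sigma s}g(s),\qquad g\in L^2(\R_+),
$$
where $E$ is a non-zero exponential polynomial whose exponents have real parts greater than $\sigma$. The translates of $E$ span a finite-dimensional space. On it $\|\cdot\|_{L^2[0,1]}$ is a norm, and the backward unit shift has spectral radius less than $e^{-\sigma}$. So $e^{-\sigma S}\|E\|_{L^2[S,S+1]}\to\infty$, and the lemma follows.
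\end{proof}

Apply the lemma to a nearly optimal $V_0$ in \eqref{J}. For any $\epsilon>0$ we obtain $V$ with $\cE_p(V)\le\cJ_p+\epsilon$. By \eqref{dual},
\begin{equation}\label{low}
\log\|u(t,0)\|_{\cL^p}\ge(1-\epsilon)S-\Big(\frac{S+1}t\Big)^\nu(\cJ_p+\epsilon)\qquad(S\ge S_0),
\end{equation}
where $S_0$ does not depend on $t$.

If $d\le2$, take $S=\lambda t^{(4-d)/(3-d)}$. Let $t\to\infty$ and $\epsilon\to0$, and maximize $\lambda-\cJ_p\lambda^\nu$ over $\lambda>0$. This gives the lower bound in \eqref{growth} and proves Theorem \ref{th-2}.

If $d=3$ and $t>\cJ_p$, the right side of \eqref{low} tends to infinity with $S$ when $\epsilon$ is small. So there is no $\cL^p$-solution on $[0,t]$. This proves Part (1) of Theorem \ref{th-1}.

\subsection{The critical time}

Let $d=3$ and $p>1$, and suppose that there is an $\cL^p$-solution on $[0,T_p]$. Put $h_s=(Q^2)^{[T_p/s]}$, so that $\cE_p(h_s)=s$ by \eqref{Tp}. By \eqref{SV},
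$$
e^{-s}v(s,0;Q^2)=\E[u(T_p,0)Y_s],\qquad Y_s=\exp\Big\{W(h_s)-\frac12\|h_s\|_2^2-s\Big\}.
$$
The variables $Y_s$ have norm $1$ in $\cL^{p/(p-1)}$, and $\E Y_s=e^{-s}$. So they tend weakly to $0$ in that space, and $v(s,0;Q^2)=o(e^s)$. Hence the transform \eqref{LT} with $V=Q^2$ is $o((\theta-1)^{-1})$ as $\theta\downarrow1$.

On the other hand, $1$ is the top eigenvalue of the self-adjoint operator $\Delta+Q^2$. It is simple, with eigenfunction $Q>0$. Thus
$$
(\theta^2-1)\big(R(\theta;Q^2)Q^2\big)(0)\longrightarrow\frac{Q(0)\int Q^3}{\|Q\|_2^2}>0\qquad(\theta\downarrow1).
$$
This is a contradiction. So there is no $\cL^p$-solution on $[0,T_p]$.

Finally, let $t\ge T_p$ and suppose that \eqref{conj} fails. Then a subsequence of $U_N(t,x)$ converges weakly in $\cL^p$, and its limit satisfies \eqref{S}. Lemma \ref{L-mono} gives an $\cL^p$-solution on $[0,t]$, which is impossible. This proves Part (2) of Theorem \ref{th-1}. \qed

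\end{document}
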